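\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Multiple Tilings with Homothetic Convex Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By results of Groemer and McMullen, a convex body whose homothetic copies tile space, with sizes bounded above and below, is a lattice tile. I prove the planar analogue for tilings of arbitrary multiplicity with finitely many sizes: a convex disk admits such a tiling if and only if it is a multiple lattice tile. I also determine the convex disks which, like the square, have a periodic multiple tiling with incommensurable sizes. They are the affine images of the centrally symmetric lattice polygons inscribed in an ellipse.
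\end{abstract}

\section{Introduction}
Let $K$ be a \emph{convex disk}, that is, a convex body in $\R^2$. A family of convex disks, with repetitions allowed, is a \emph{$k$-fold tiling} if almost every point of the plane lies in exactly $k$ of its members. It is a \emph{multiple tiling} if this holds for some $k\geq1$. A multiple tiling is \emph{homothetic with $K$} if each of its tiles has the form
\[
T=s_TK+x_T,\qquad s_T>0,\quad x_T\in\R^2 .
\]
The numbers $s_T$ are its \emph{sizes}. The tiling is \emph{translative} if all sizes are $1$, and \emph{periodic} if it is invariant under a lattice. We call $K$ a \emph{multiple lattice tile} if $K+L$ is a multiple tiling for some lattice $L$.

For $k=1$, neither arbitrary translations nor changes of size produce new tiles. Venkov \cite{venkov} and McMullen \cite{mcmullen} showed, in every dimension, that a convex translative tile is a lattice tile. Completing work of Groemer \cite{groemer}, McMullen obtained the same conclusion for homothetic tilings whose sizes lie in a compact subinterval of $(0,\infty)$.

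For $k>1$, the results known to me concern a single size. Gravin, Robins and Shiryaev \cite{gravin} showed that a convex multiple translative tile and its facets are centrally symmetric, and asked whether it must be a multiple lattice tile. Sriamorn \cite{sriamorn} treated $k=2$, and Yang and Zong \cite{yangzong} showed that new planar tiles first appear at $k=5$. The planar lattice case is settled by the following criterion of Bolle \cite{bolle}, quoted in the form given in \cite{liu}.

\begin{thm}\label{bolle thm}
Let $K$ be a centrally symmetric convex polygon and $L$ a lattice. Then $K+L$ is a multiple tiling if and only if the following holds for each pair of opposite edges, with edge vector $e$ and with $t$ the translation carrying one edge to the other: either $t\in L$, or $e\in L$ and $t\in L+\R e$.
\end{thm}

Using a structure theorem of Kolountzakis \cite{kol}, Liu \cite{liu} and, independently, Yang (see \cite{liu}) answered the question of \cite{gravin} in the plane.

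\begin{thm}\label{liu thm}
A convex disk which has a translative multiple tiling is a multiple lattice tile.
\end{thm}

The main result of this paper is the Groemer--McMullen theorem for multiple tilings of the plane.

\begin{thm}\label{main thm}
A convex disk has a homothetic multiple tiling with finitely many sizes if and only if it is a multiple lattice tile.
\end{thm}

No periodicity is assumed, and the sizes are arbitrary real numbers. As in Theorem \ref{liu thm}, the multiplicity may change.

\begin{cor}\label{regular cor}
For $m\geq4$, there is no multiple tiling by regular $2m$-gons of finitely many sizes, even if they may be rotated.
\end{cor}

One cannot prove Theorem \ref{main thm} by separating the sizes. In the Pythagorean tiling, squares of two arbitrary sizes interlock periodically. The second result finds all convex disks with this behaviour. Call a polygon \emph{rational} if it is an affine image of a polygon with vertices in $\Z^2$.

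\begin{thm}\label{second thm}
A convex disk has a periodic homothetic multiple tiling in which two of the sizes have irrational ratio if and only if it is a centrally symmetric rational polygon whose vertices lie on an ellipse.
\end{thm}

The Fourier method of \cite{kol} uses a convolution equation in one unknown measure, whereas here there is one unknown for each size. I will use additive functions instead, an idea which goes back to Dehn's theorem on squared rectangles \cite{dehn}. The main step is to make such functions usable without periodicity (Lemma \ref{sheet lem}). Theorem \ref{liu thm} is not used. The construction for Theorem \ref{second thm} rests on Lemma \ref{smyth lem}, a statement of the kind that occurs in Smyth's conjecture. The strategy of getting an exactly balanced multiset from a nearly balanced distribution is taken from the proof of that conjecture by Ellenberg and Hardt \cite{eh}.

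The results are limited to the plane and to finitely many sizes. I do not know whether Theorem \ref{main thm} holds in higher dimensions, or for infinitely many sizes in a compact interval.

\section{Some Notations}
Let $K=-K$ be a convex $2m$-gon with consecutive vertices $v_1,\ldots,v_{2m}$, so that $v_{j+m}=-v_j$. For $1\leq j\leq m$ we put
\[
e_j=v_{j+1}-v_j,\qquad t_j=v_{j+1}+v_j .
\]
These are the vectors $e$ and $t$ of Theorem \ref{bolle thm}. Let $\beta_j$ be the linear form with $\beta_j(e_j)=0$ and $\beta_j(t_j)=1$. Note that $K$ is rational exactly when all $v_j$ lie in $\Q v_1+\Q v_2$. We will often use that six vertices of $K$ cannot lie on two lines.

A \emph{frame} of $K$ is a two-dimensional $\Q$-subspace $\Lambda\subset\R^2$ such that $v_j\in\pm v_1+\Lambda$ for every $j$.

Let $S$ be a finite set of sizes, and let $\Gamma\subset\R^2$ be a finite-dimensional $\Q$-subspace containing all $sv_j$ with $s\in S$. Put $\widehat\Gamma=\Gamma\otimes_\Q\R$ and fix a norm on it. We write $\widehat\gamma=\gamma\otimes1$, and $\widehat X=X\otimes_\Q\R$ for a $\Q$-subspace $X\subset\Gamma$. The operation $X\mapsto\widehat X$ is injective and preserves sums and intersections. Additive functions $f:\Gamma\to\R$ are identified with linear forms on $\widehat\Gamma$. Let $\iota:\widehat\Gamma\to\R^2$ be the linear map with $\iota(\widehat\gamma)=\gamma$, and let
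\[
U_j=(\Gamma\cap\R e_j)\otimes_\Q\R .
\]
Then $\beta_j$ identifies $\widehat\Gamma/U_j$ with $\beta_j(\Gamma)\otimes_\Q\R$. For $p,q\in\R^2$ we define
\[
d(p,q)=\|\widehat{p-q}\|\ \text{ if }p-q\in\Gamma,\qquad d(p,q)=\infty\ \text{ otherwise}.
\]

A \emph{slope} is a plane $\Pi\subset\widehat\Gamma$ which $\iota$ maps onto $\R^2$. Denote by $N(\Pi)$ the space of linear forms vanishing on $\Pi$, and by $N_j(\Pi)$ the space of those vanishing on $\Pi+U_j$. Let $\mu:S\to[0,\infty)$ be nonzero. The pair $(\Pi,\mu)$ is \emph{admissible} if
\begin{equation}\label{adm}
\sum_{s\in S}\mu(s)f(sv_j)^2\quad\text{does not depend on $j$, for each }f\in N(\Pi).
\end{equation}
Its \emph{rank} is the dimension of the $\Q$-span $S_\mu$ of the support of $\mu$. We put
\[
\Phi_j(\mu,f)=\sum_{s\in S}\mu(s)\,s\,f(st_j).
\]
A nonempty finite list of admissible pairs $(\Pi_i,\mu_i)$ is \emph{balanced} if, for all $i$, $j$ and all $f\in N_j(\Pi_i)$,
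\begin{equation}\label{bal}
\sum_{l:\ N_j(\Pi_l)=N_j(\Pi_i)}\Phi_j(\mu_l,f)=0 .
\end{equation}

\section{Some Lemmas}
In Lemmas \ref{edge lem}--\ref{system lem} we fix a homothetic multiple tiling with $K$ whose set of sizes $S$ is finite. By comparing areas, the number of tiles meeting a unit disk is uniformly bounded.

\begin{lem}\label{edge lem}
The disk $K$ is a centrally symmetric polygon. If its center is the origin, then almost everywhere on each line parallel to $e_j$,
\begin{equation}\label{edge}
\sum_T 1_{x_T+s_T[v_j,v_{j+1}]}=\sum_T 1_{x_T-s_T[v_j,v_{j+1}]} ,
\end{equation}
and
\begin{equation}\label{vertex}
\sum_T\big(\delta_{x_T+s_Tv_j}+\delta_{x_T-s_Tv_j}\big)\quad\text{does not depend on }j .
\end{equation}
\end{lem}
\begin{proof}
The gradient of $\sum 1_T$ is zero. So, at almost every point $p$ of the boundary of a tile $T$, the outer unit normals of the tiles with $p$ on their boundary sum to zero. Corners and transversal crossings of boundaries are countable, so for almost every $p$ these normals are parallel. Hence some tile $T'$ has the normal opposite to that of $T$, and then $T\cap T'$ lies in a line. Only finitely many tiles meet $T$. Thus finitely many lines cover $\partial T$, and $K$ is a polygon.

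Let $\ell(u)\geq0$ be the length of the face of $K$ with outer normal $u$. Almost every point of a line orthogonal to $u$ lies on as many edges with normal $u$ as with normal $-u$. Adding up lengths in a disk $D$ of radius $R$ gives
\[
(\ell(u)-\ell(-u))\sum_{T\subset D}s_T=O(R).
\]
The sum has order $R^2$. Hence $\ell(u)=\ell(-u)$ for all $u$, and $K$ is centrally symmetric. The same matching of edges is (\ref{edge}). Differentiating (\ref{edge}) along the line shows that the measures in (\ref{vertex}) for $j$ and $j+1$ agree.
\end{proof}

From now on $K=-K$. Denote by $\V$ the set of all vertices of tiles.

\begin{lem}\label{walk lem}
Let $m\geq3$. There is a constant $C$ such that, for all $p\in\V$ and $z\in\R^2$, some $q\in\V$ satisfies $|q-z|\leq C$ and $d(p,q)\leq C|p-z|$.
\end{lem}
\begin{proof}
Let $h_K$ be the support function of $K$. The vertices of $K$ do not lie on two lines. By compactness there is $\delta>0$ such that for each unit vector $u$ some $j$ satisfies
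\[
s\big(h_K(u)-|\langle v_j,u\rangle|\big)\geq\delta\qquad(s\in S).
\]
By (\ref{vertex}), for this $j$ there is a tile $T$ with $p=x_T\pm s_Tv_j$. It has a vertex $p'$ with $\langle p'-p,u\rangle\geq\delta$.

Let $\Delta$ be the largest diameter of a tile, and let $u$ point from $p$ to $z$. If $\rho=|p-z|>\Delta^2/\delta$, then
\[
|p'-z|^2\leq\rho^2-2\delta\rho+\Delta^2\leq(\rho-\delta/2)^2 .
\]
So at most $2\rho/\delta$ such steps bring us within $\Delta^2/\delta$ of $z$. Each step belongs to a fixed finite subset of $\Gamma$, and the lemma follows.
\end{proof}

Nearby vertices may be very far apart in the distance $d$. The next lemma finds large regions in which this happens in an orderly way.

\begin{lem}\label{sheet lem}
Let $m\geq3$. There are linear maps $A_1,\ldots,A_r:\R^2\to\widehat\Gamma$ with $\iota A_i=\mathrm{id}$, disks $D_n$ of radii $R_n\to\infty$, and partitions of $\V\cap D_n$ into $r$ sets, called sheets, with the following properties.
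\begin{enumerate}
\item[(i)] The vertices of a tile contained in $D_n$ lie in one sheet.
\item[(ii)] Each disk of radius $C$ in $D_n$ meets every sheet.
\item[(iii)] Uniformly for $p,q$ in the $i$-th sheet, $\widehat{p-q}=A_i(p-q)+o(R_n)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $r$ be the largest integer such that, for every $M$, some disk of radius $C$ contains $r$ points of $\V$ with mutual $d$-distances greater than $M$. It exists, since such a disk contains boundedly many points of $\V$. Fix $M$ for which there are no $r+1$ such points.

For each $n$ choose $z_n\in\R^2$, and $p_1,\ldots,p_r\in\V$ within $C$ of $z_n$ with mutual $d$-distances greater than $n^2$. For $|z-z_n|\leq n$, Lemma \ref{walk lem} gives $p_i(z)\in\V$ within $C$ of $z$ with $d(p_i(z),p_i)=O(n)$. For large $n$ the points $p_1(z),\ldots,p_r(z)$ have mutual $d$-distances greater than $M$. Therefore
\begin{equation}\label{near}
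q\in\V,\ |q-z|\leq C\quad\Longrightarrow\quad d(q,p_i(z))\leq M\text{ for some }i .
\end{equation}
In particular, each $q\in\V$ with $|q-z_n|\leq n$ has $d(q,p_i)=O(n)$ for exactly one $i$. We put $q$ in the $i$-th sheet. This gives (i) and (ii).

Apply Lemma \ref{walk lem} to the vertex $p_i(z)$ and another point $z'$ with $|z'-z_n|\leq n$. The resulting vertex has $d$-distance $O(n)$ from $p_i$, so by (\ref{near}) it has $d$-distance at most $M$ from $p_i(z')$. Hence
\[
d(p_i(z),p_i(z'))\leq C|z-z'|+O(1).
\]
By the Arzel\`a--Ascoli argument, along a subsequence the maps
\[
y\longmapsto \tfrac1n\,\big((p_i(z_n+ny)-p_i)\otimes1\big)\qquad(|y|\leq1)
\]
converge uniformly to Lipschitz maps $u_i$, and $\iota u_i(y)=y$. Let $\varepsilon_n\to0$ bound the errors of this convergence, with $\varepsilon_n\geq1/n$. By Rademacher's theorem, all $u_i$ are differentiable at some $y_0$ with $|y_0|<1$. Let $A_i$ be their derivatives at $y_0$, and let $D_n$ have center $z_n+ny_0$ and radius $R_n=n\sqrt{\varepsilon_n}$. By (\ref{near}), the error in (iii) is $O(n\varepsilon_n)+o(R_n)=o(R_n)$.
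\end{proof}

\begin{lem}\label{system lem}
Let $m\geq3$. There is a balanced list of admissible pairs. If the tiling is periodic, then for a suitable $\Gamma$ there is such a list with just one pair $(\Pi,\mu)$, where $\mu$ is positive on all of $S$.
\end{lem}
\begin{proof}
Take the objects of Lemma \ref{sheet lem} and put $\Pi_i=A_i(\R^2)$. A tile in $D_n$ is assigned to the sheet of its vertices. We extend each $f\in N_j(\Pi_i)$ to an additive function on $\R^2$ which vanishes on $\R e_j$.

A \emph{$j$-contact} between two sheets is a common point of two edges parallel to $e_j$, belonging to tiles of these sheets. Suppose that $N_j(\Pi_i)\neq N_j(\Pi_l)$, say $f\in N_j(\Pi_i)$ and $f\circ A_l\neq0$. By (iii), $f$ is constant on the $i$-th sheet and $f-f\circ A_l$ is constant on the $l$-th sheet, both up to $o(R_n)$. Since $f$ is constant along each edge parallel to $e_j$, all $j$-contacts between these two sheets lie in a strip of width $o(R_n)$. There are at most $mr^2$ such strips. We replace $D_n$ by a subdisk of proportional radius which avoids them. Then (i)--(iii) still hold, and sheets with a $j$-contact have the same space $N_j$.

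Let $\chi\geq0$ be a nonzero smooth function supported in the disk of radius $1/2$ about the origin. Put $\chi_n(x)=\chi((x-c_n)/R_n)$, where $c_n$ is the center of $D_n$. After passing to a subsequence, the limits
\[
\mu_i(s)=\lim_n R_n^{-2}\sum_{T\text{ in sheet }i,\ s_T=s}\chi_n(x_T)
\]
exist, and the pairs of sheets having a $j$-contact do not depend on $n$. By (ii), $\mu_i\neq0$.

Let $f\in N(\Pi_i)$. Choose a vertex $q_n$ of the $i$-th sheet, and put $g(x)=f(x-q_n)$ and $\Theta=\chi_ng^2$ on $q_n+\Gamma$. For a tile $T$ of this sheet, (iii) gives $g(x_T)=o(R_n)$. The first and second derivatives of $\chi_n$ are $O(R_n^{-1})$ and $O(R_n^{-2})$. Hence, uniformly in $T$,
\[
\Theta(x_T+s_Tv_j)+\Theta(x_T-s_Tv_j)=2\chi_n(x_T)\big(g(x_T)^2+f(s_Tv_j)^2\big)+o(1).
\]
By (\ref{vertex}) and (i), the sum of the left side over the $O(R_n^2)$ tiles of the sheet does not depend on $j$. Dividing by $R_n^2$, we obtain (\ref{adm}).

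Now fix $j$, and let $I$ be a connected component of the graph of $j$-contacts between sheets. Let $f$ belong to the common space $N_j$ of the sheets in $I$. There is a constant $a_n$ such that $f-a_n=o(R_n)$ on all these sheets. On the support of $\chi_n$, identity (\ref{edge}) holds for the tiles of $I$ alone. Integrate $\chi_n\cdot(f-a_n)$ against it. The values of $f$ on the two edges of $T$ differ by $f(s_Tt_j)$, so
\[
0=|e_j|\sum_{T\text{ in }I}\big(s_T\chi_n(x_T)f(s_Tt_j)+o(1)\big).
\]
Thus $\sum_{l\in I}\Phi_j(\mu_l,f)=0$. The index set in (\ref{bal}) is a union of such components, so the list is balanced.

Finally, suppose that the tiling is invariant under a lattice $L$. Take $\Gamma\supset L$, let $\Pi$ be spanned by $L\otimes1$, and let $\mu(s)$ count the tiles of size $s$ modulo $L$. Each $f\in N(\Pi)$ extends to an $L$-periodic additive function on $\R^2$. Working modulo $L$, we get (\ref{adm}) by integrating $f^2$ against (\ref{vertex}). For $f\in N_j(\Pi)$, extended as above, we get (\ref{bal}) by integrating $f$ against (\ref{edge}).
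\end{proof}

The next three lemmas concern admissible pairs only.

\begin{lem}\label{rank lem}
Let $m\geq3$, and let $(\Pi,\mu)$ be admissible. Then its rank is one or two.
\begin{enumerate}
\item[(i)] If $S_\mu=\Q c$, then $\Pi=\widehat{c\Lambda}$ for a frame $\Lambda$.
\item[(ii)] If the rank is two, put $W=S_\mu v_1\oplus S_\mu v_2$. Then $\Pi\subset\widehat W$ and $S_\mu v_j\subset W$ for all $j$. Moreover, restriction maps $N(\Pi)|_W$ bijectively onto the space of additive functions on $S_\mu v_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\rho$ be the rank, let $2\leq j\leq m$, and put $W_j=S_\mu v_1\oplus S_\mu v_j$. By (\ref{adm}), a function in $N(\Pi)$ which vanishes on $S_\mu v_1$ vanishes on $W_j$. Hence
\[
2\rho-\dim(\Pi\cap\widehat W_j)=\dim N(\Pi)|_{W_j}\leq\rho ,
\]
and so $\rho\leq2$. If $\rho=2$, then $\Pi\subset\widehat W_j$ and the restriction map is bijective. Thus $\widehat W_j=\Pi\oplus\widehat{S_\mu v_1}$, which does not depend on $j$. This proves (ii).

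If $S_\mu=\Q c$, the linear forms $f\mapsto f(cv_j)$ on $N(\Pi)$ have equal squares. So there are signs $\varepsilon_j$, with $\varepsilon_1=1$, such that $\widehat{c\Lambda}\subset\Pi$, where $\Lambda$ is the $\Q$-span of the vectors $\varepsilon_jv_j-v_1$. The vertices $v_1,\varepsilon_2v_2,\varepsilon_3v_3$ are not collinear. Hence $\dim_\Q\Lambda=2$ and $\widehat{c\Lambda}=\Pi$.
\end{proof}

Suppose that $m\geq 3$, that $K$ is not rational, and that $\Lambda$ is a frame. Then $\Lambda$ is spanned by differences of three vertices, so it spans $\R^2$, and $v_1\notin\Lambda$. The $\Q$-span $V_0=\Lambda\oplus\Q v_1$ of the vertices has dimension three, and $\Lambda$ is the kernel of a $\Q$-linear map
\begin{equation}\label{eta}
\eta:V_0\to\Q,\qquad \eta(v_j)=\pm1\ \text{ for all }j .
\end{equation}

\begin{lem}\label{two lem}
Let $m\geq3$, and suppose that $K$ is not rational.
\begin{enumerate}
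\item[(i)] A list of admissible pairs of rank two is never balanced.
\item[(ii)] If $m\geq4$ and $K$ has a frame, then no admissible pair has rank two.
\end{enumerate}
\end{lem}
\begin{proof}
We first describe a pair $(\Pi,\mu)$ of rank two. By Lemma \ref{rank lem}, multiplication by either coordinate of $v_j$ in the basis $v_1,v_2$ preserves $S_\mu$. These coordinates therefore generate a real quadratic field $F$, and $S_\mu=cF$ for some $c>0$. Write $\sigma\mapsto\sigma'$ for the conjugation of $F$, and extend it coordinatewise to $Fv_1+Fv_2$. Both $F$ and the points $v_j'$ depend only on $K$.

Every additive function on $W=c(Fv_1+Fv_2)$ has the form $cw\mapsto\lambda_0(w)+\lambda(w')$, with linear forms $\lambda_0,\lambda$ on $\R^2$. If it vanishes on $\Pi$ and $\lambda=0$, then $\lambda_0=0$, because $\iota(\Pi)=\R^2$. So there is a real $2\times2$ matrix $M$ such that $N(\Pi)|_W$ consists of the functions
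\[
f_\lambda(cw)=\lambda(Mw+w').
\]
Let $Z_j$ be the matrix with columns $Mv_j$ and $v_j'$, and let
\[
B=\sum_{c\sigma\in S\cap cF}\mu(c\sigma)\begin{pmatrix}\sigma^2&\sigma\sigma'\\ \sigma\sigma'&\sigma'^2\end{pmatrix}.
\]
The matrix $B$ is positive definite, since the rank is two. Condition (\ref{adm}) says that $G=Z_jBZ_j^{\mathsf T}$ does not depend on $j$. By Lemma \ref{rank lem}(ii), $Z_1$ is invertible, and so are $G$ and all $Z_j$.

In the rest of this proof we give $\R^2$ the inner product $G^{-1}$. Since $Z_j^{\mathsf T}G^{-1}Z_j=B^{-1}$, the lengths of $Mv_j$ and $v_j'$ and the unoriented angle between them do not depend on $j$. The matrix $M$ is invertible, as otherwise all vertices would lie on two lines. Call the sign of $\det Z_j$ the \emph{sign} of $\pm v_j$. There are two distinct orientation-preserving linear similarities $L_+,L_-$ such that
\begin{equation}\label{sim}
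v_j'=L_\pm Mv_j,\qquad\text{according to the sign of }v_j .
\end{equation}
Both signs occur. Otherwise $L_\pm M$, which would fix $v_1$ and $v_2$, would be the identity, and $K$ would be rational.

\emph{Proof of (ii).} Let $V_\pm$ be the $\Q$-spans of the vertices of each sign. By (\ref{sim}), $w'=L_\pm Mw$ on $V_\pm$. The map $w\mapsto(w,w')$ takes $\Q$-independent vectors to $\R$-independent vectors, so $\dim_\Q V_\pm\leq2$. Also $V_+\cap V_-=0$, because $L_+-L_-$ is invertible. If $K$ has a frame, then $\dim_\Q V_0=3$, so one of these spaces has dimension one. The other has dimension two and contains $2m-2\geq6$ vertices. On it, the map $\eta$ of (\ref{eta}) is the restriction of a real linear form. Thus six vertices lie on two lines, which is impossible.

\emph{Proof of (i).} Call the sign of $\det M$ the \emph{type} of the pair. A change of $c$ multiplies $M$ by a scalar, so the type is well defined. Call $j$ \emph{mixed} if $v_j$ and $v_{j+1}$ have different signs.

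Let $Q$ and $Q'$ be the quadratic forms which equal $1$ at all $v_j$ and at all $v_j'$, respectively. They are proportional to $|Mw|^2$ and $|w|^2$. They depend only on $K$, since a binary quadratic form is determined by its values at three pairwise independent vectors. For $v_l\neq\pm v_j$, let $J_{jl}$ be the linear map with $v_j\mapsto v_j'$ and $v_l\mapsto v_l'$. By (\ref{sim}), $v_j$ and $v_l$ have the same sign if and only if
\[
Q'\circ J_{jl}=Q\quad\text{and}\quad\det J_{jl}\cdot\det M>0 .
\]
So the set of mixed indices depends only on the type. Two of $v_1,v_2,v_3$ have the same sign, and these two have different signs for any pair of the other type. Hence pairs of different types have different sets of mixed indices. These sets are nonempty. For a given list we can therefore choose $j$ which is mixed for exactly one of the types occurring in it.

The map $Z_{j+1}Z_j^{-1}$ is a reflection if $j$ is mixed, and a nontrivial rotation otherwise. So $j$ is mixed exactly when $Z_{j+1}-Z_j$ is singular. This means that not every additive function on $cFe_j$ is the restriction of some $f_\lambda$. Since $W\cap\R e_j=cFe_j$, it is equivalent to $\Pi\cap U_j\neq0$.

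Take a pair $(\Pi,\mu)$ of the list for which $j$ is mixed. The vectors $Mt_j,t_j'$ lie on the axis of the reflection, and $Me_j,e_j'$ are orthogonal to it. Write
\[
t_j'=aMt_j,\qquad e_j'=bMe_j,\qquad ab\neq0 .
\]
The number $a/b$ depends only on $K$, $j$ and the type. Indeed, its sign is that of $\det J_{j,j+1}\cdot\det M$, and its square is $Q'(t_j')Q(e_j)/(Q'(e_j')Q(t_j))$.

Put $X=\sigma+a\sigma'$ and $Y=\sigma+b\sigma'$, so that
\[
f_\lambda(c\sigma t_j)=\lambda(Mt_j)X,\qquad f_\lambda(c\sigma e_j)=\lambda(Me_j)Y .
\]
Subtracting (\ref{adm}) for $j$ from (\ref{adm}) for $j+1$ gives $\sum\mu(c\sigma)XY=0$. Since $\sum\mu(c\sigma)X^2>0$, we have $a\neq b$. Choose $\lambda$ with $\lambda(Mt_j)=1$ and $\lambda(Me_j)=0$, and extend $f_\lambda$ to $f\in N_j(\Pi)$. From $(b-a)\sigma=bX-aY$ we get
\begin{equation}\label{flux}
\Phi_j(\mu,f)=c\sum\mu(c\sigma)\,\sigma X=\frac{c}{1-a/b}\sum\mu(c\sigma)X^2 .
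\end{equation}

Let $(\tilde\Pi,\tilde\mu)$ be any pair of the list with $\tilde\Pi+U_j=\Pi+U_j$. Then $\tilde\Pi\cap U_j\neq0$, so $j$ is mixed for it and it has the same type. The common image of $\Pi$ and $\tilde\Pi$ in $\beta_j(\Gamma)\otimes\R$ is a line contained in both $S_\mu\otimes\R$ and $S_{\tilde\mu}\otimes\R$. So the one-dimensional $F$-spaces $S_\mu$ and $S_{\tilde\mu}$ coincide, and we may use the same $c$. Since $f\in N(\tilde\Pi)$ and $f(c\sigma t_j)=\sigma+a\sigma'$, the number $a$ is also the same. Thus (\ref{flux}) holds for $\tilde\mu$ with the same $f$, $c$ and $a/b$. All terms of (\ref{bal}) are then nonzero and of one sign, and the list is not balanced.
\end{proof}

\begin{lem}\label{one lem}
Let $m\geq4$, and suppose that $K$ is not rational. If there is a balanced list of admissible pairs of rank one, then $K$ is a multiple lattice tile.
\end{lem}
\begin{proof}
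Suppose that $K$ is not a multiple lattice tile. For a frame $\Lambda$ with map $\eta$, exactly one of $e_j,t_j$ lies in $\Lambda$, and it is $e_j$ when $\eta(v_j)=\eta(v_{j+1})$. Call $j$ \emph{defective} for $\Lambda$ if $e_j\in\Lambda$ and $t_j\notin\Lambda+\R e_j$. Every frame has a defective index, since otherwise Theorem \ref{bolle thm} would apply to a sufficiently fine lattice in $\Lambda$. Moreover, of any two indices $j,l$ with $e_j,e_l\in\Lambda$, at least one is defective. Otherwise, as $t_j,t_l\in\pm2v_1+\Lambda$, we would have
\[
2v_1\in(\Lambda+\R e_j)\cap(\Lambda+\R e_l)=\Lambda .
\]

By Lemma \ref{rank lem}, each pair of the list has a frame. We claim that one of these frames, $\Lambda$, has a defective index $j$ such that $t_j$ lies in all the others.

This is clear if only one frame occurs. Suppose that two occur, with maps $\eta$ and $\tilde\eta$, and with intersection $\Q u$. Vertices with the same value of $(\eta,\tilde\eta)$ lie on a line parallel to $u$. Hence $m=4$, and each of the four values $(\pm1,\pm1)$ is taken at exactly two vertices. There is no third frame. Indeed, if its map were $a\eta+b\tilde\eta$, then $|a\pm b|=1$ would give $ab=0$. If the three maps were independent, the vertices would be eight points $\pm w_1\pm w_2\pm w_3$, whose convex hull has at most six vertices.

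A supporting line parallel to $u$ contains a vertex, and hence also the other vertex with the same value of $(\eta,\tilde\eta)$. So exactly one of $e_1,\ldots,e_4$ lies in both frames. Since $v_5=-v_1$, each frame contains an odd number of these four vectors, and it is determined by those it contains. Thus one frame contains three of them. Two of these three are not in the other frame, and one of the two is defective. This proves the claim.

Take a pair of the list with $\Pi=\widehat{c\Lambda}$, let $f\in N_j(\Pi)$, and consider (\ref{bal}). A pair with another frame contributes zero, because that frame contains $t_j$. If a pair with slope $\widehat{\tilde c\Lambda}$ occurs in the sum, then $\tilde c\,\beta_j(\Lambda)=c\,\beta_j(\Lambda)$. As $\dim_\Q\beta_j(\Lambda)=1$, this gives $\tilde c\in\Q c$, and the pair contributes
\[
c^{-1}f(ct_j)\sum_s\mu_l(s)s^2 .
\]
Hence $f(ct_j)=0$ for all $f\in N_j(\Pi)$. It follows that $ct_j\in c\Lambda+\R e_j$, although $j$ is defective. This is a contradiction.
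\end{proof}

The last lemma is needed only for Theorem \ref{second thm}.

\begin{lem}\label{smyth lem}
Let $\omega=\sqrt{-\delta}$, where $\delta$ is a positive integer, and let $O=\Z[\omega]$. Let $g_1,\ldots,g_r\in\Q(\omega)$ be distinct numbers of modulus one. There is a nonempty finite multiset of pairs $(y,w)\in O\times(O\setminus\{0\})$ such that the multiset of the numbers $y+g_lw$ does not depend on $l$.
\end{lem}
\begin{proof}
Choose a positive integer $q$ with $qg_l\in O$ for all $l$. Let $P_n$ be the finite set of pairs $(y,w)\in O\times qO$ with $w\neq0$ and $|y+g_lw|\leq n$ for all $l$. By a \emph{system} we mean functions $h_1,\ldots,h_r:O\to\R$ with $\sum_lh_l=0$. For a system $h$ we put
\[
Dh(y,w)=\sum_lh_l(y+g_lw),\qquad H(t)=\max_{l,\ |z|\leq t}|h_l(z)| .
\]
Suppose that the lemma is false. The required multiplicities are subject to homogeneous linear equations with integer coefficients, so these equations have no nonzero nonnegative real solution on $P_n$. By Gordan's theorem, for every $n$ there is a system with $Dh>0$ on $P_n$.

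Given $z\in O$ and $l$, let $w\in qO$ be nearest to $z/(2g_l)$, and put $y=z-g_lw$. Then $y+g_iw=\frac12(1+g_i/g_l)z+O(1)$. So there are $\rho<1$ and $R\geq1$ such that, for $|z|>R$, we have $w\neq0$ and $|y+g_iw|\leq\rho|z|$ for all $i\neq l$. If $Dh\geq0$ on $P_n$ and $R<|z|\leq n$, it follows that $h_l(z)\geq-rH(\rho|z|)$ for each $l$. As $\sum_l h_l=0$, we get $|h_l(z)|\leq r^2H(\rho|z|)$. By iteration,
\begin{equation}\label{growth}
H(t)\leq C_1t^{C_1}H(R)\qquad(R\leq t\leq n),
\end{equation}
where $C_1$ depends on neither $n$ nor $h$.

Let $\mathcal Z$ be the finite-dimensional space of restrictions to $|z|\leq R$ of the systems with $Dh=0$ on $O\times qO$. Subtracting such a system, we may assume that the restriction of the $n$-th system is orthogonal to $\mathcal Z$. For large $n$ this restriction is nonzero, by (\ref{growth}) and $Dh>0$. Normalize it so that $H(R)=1$. A subsequence converges pointwise to a system $h$ of polynomial growth with $Dh\geq0$ on $O\times qO$. Its restriction is not in $\mathcal Z$, so $Dh$ is positive somewhere. Hence
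\[
I(t)=\sum_{y\in O,\ w\in qO}e^{-(|y|^2+|w|^2)/t}\,Dh(y,w)
\]
is positive and nondecreasing for $t>0$. On the other hand,
\[
I(t)=\sum_{z\in O}e^{-|z|^2/(2t)}\sum_lh_l(z)\sum_{w\in qO}e^{-2|w-z/(2g_l)|^2/t}.
\]
By Poisson summation, the innermost sum is $c_1t+O(te^{-c_2t})$ as $t\to\infty$, uniformly in $z$ and $l$, with constants $c_1,c_2>0$. The main terms cancel because $\sum_l h_l=0$. Since $h$ has polynomial growth, $I(t)\to0$. This is a contradiction.
\end{proof}

\section{Proof of Main Theorems}

\begin{proof}[Proof of Theorem \ref{main thm}]
A multiple lattice tiling is a homothetic multiple tiling with one size. Conversely, let $K$ have a homothetic multiple tiling with finitely many sizes. By Lemma \ref{edge lem}, $K$ is a centrally symmetric $2m$-gon. If $m\leq3$, it is a lattice tile. If it is rational, it is a multiple lattice tile by Theorem \ref{bolle thm}.

Assume that $m\geq4$ and that $K$ is not rational. Lemma \ref{system lem} gives a balanced list of admissible pairs. By Lemma \ref{rank lem} and Lemma \ref{two lem}(i), one of them has rank one, and so $K$ has a frame. By Lemma \ref{two lem}(ii), all of them have rank one. Lemma \ref{one lem} now shows that $K$ is a multiple lattice tile.
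\end{proof}

\begin{proof}[Proof of Corollary \ref{regular cor}]
Suppose that such a tiling exists. Two regular $2m$-gons with a common edge direction are homothetic. So the covering function of the tiles homothetic to a given tile has no jumps, and these tiles form a multiple tiling by themselves. By Theorems \ref{main thm} and \ref{bolle thm}, there is a lattice $L$ with $v_j\in\pm v_1+L$ for all $j$. The vertices then span a $\Q$-space of dimension at most three. But the $2m$-th roots of unity span a space of dimension $\varphi(2m)\geq4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second thm}]
Suppose that $K$ has such a tiling. Being periodic, it has finitely many sizes, so $K$ is a centrally symmetric $2m$-gon. A parallelogram has the stated properties, so let $m\geq3$. Lemmas \ref{system lem} and \ref{rank lem} give a balanced list with one pair $(\Pi,\mu)$, of rank two. By Lemma \ref{two lem}(i), $K$ is rational. Let $f_1,\ldots,f_p$ be a basis of $N(\Pi)$. The function
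\[
w\longmapsto\sum_{i}\sum_s\mu(s)f_i(sw)^2\qquad(w\in\Q v_1+\Q v_2)
\]
extends to a positive semidefinite quadratic form on $\R^2$. It is constant on the vertices by (\ref{adm}), and the constant is positive by Lemma \ref{rank lem}(ii). The form is definite, since the vertices do not lie on two lines. So they lie on an ellipse.

Conversely, let $K=-K$ be rational and inscribed in an ellipse. There is a positive definite form with rational coefficients in the basis $v_1,v_2$ which equals $1$ at all vertices. This is clear for $m=2$. For $m\geq3$ the ellipse is unique, hence centered at the origin, and its form is determined by $v_1,v_2,v_3$. After a linear change of coordinates we may therefore assume that the $v_j$ are numbers of modulus one in $E=\Q(\omega)\subset\mathbb C$, with $\omega$ as in Lemma \ref{smyth lem}. Apply that lemma to $v_1,\ldots,v_{2m}$.

For $w=a+b\omega$ with $a,b\in\Z$, put $s(w)=a+b\sqrt2$. With $\kappa=\sqrt2-\omega$ we have $s(w)v_j-wv_j=bv_j\kappa\in E\kappa$. Choose a lattice $L\subset E\kappa$ containing these vectors for all $j$ and all pairs $(y,w)$ of the multiset. Consider the periodic family
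\[
|s(w)|K+y+z,\qquad (y,w)\text{ in the multiset},\quad z\in L .
\]
Since $y\pm s(w)v_j\equiv y\pm wv_j$ modulo $L$, this family satisfies (\ref{vertex}). Hence the difference of the two sides of (\ref{edge}) is constant on each line parallel to $e_j$. The number $\kappa$ is not a real multiple of an element of $E$, so no nonzero vector of $L$ is parallel to $e_j$. Each line therefore contains only finitely many edges, and the constant is zero. Thus the covering function has no jumps, and the family is a multiple tiling.

Finally, the sum
\[
\sum\big((y+wv_j)^2+(y-wv_j)^2\big)=2\sum y^2+2v_j^2\sum w^2
\]
over the multiset does not depend on $j$. Since $v_1^2\neq v_2^2$, we get $\sum w^2=0$. So the nonzero numbers $w$ are not all rational multiples of one number, and neither are the sizes $|s(w)|$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bolle} U. Bolle, On multiple tiles in $E^2$, \emph{Intuitive Geometry (Szeged, 1991)}, Colloq. Math. Soc. J\'anos Bolyai 63, North-Holland, 1994, 39--43.
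\bibitem{dehn} M. Dehn, \"Uber Zerlegung von Rechtecken in Rechtecke, \emph{Math. Ann.} 57 (1903), 314--332.
\bibitem{eh} J. S. Ellenberg and W. Hardt, Smyth's conjecture and a non-deterministic Hasse principle, preprint, 2025.
\bibitem{gravin} N. Gravin, S. Robins and D. Shiryaev, Translational tilings by a polytope, with multiplicity, \emph{Combinatorica} 32 (2012), 629--649.
\bibitem{groemer} H. Groemer, \"Uber Zerlegungen des Euklidischen Raumes, \emph{Math. Z.} 79 (1962), 364--375.
\bibitem{kol} M. N. Kolountzakis, On the structure of multiple translational tilings by polygonal regions, \emph{Discrete Comput. Geom.} 23 (2000), 537--553.
\bibitem{liu} B. Liu, Periodic structure of translational multi-tilings in the plane, arXiv:1809.03440.
\bibitem{mcmullen} P. McMullen, Convex bodies which tile space by translation, \emph{Mathematika} 27 (1980), 113--121.
\bibitem{sriamorn} K. Sriamorn, Twofold translative tilings with convex bodies, arXiv:1601.04312.
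\bibitem{venkov} B. A. Venkov, On a class of Euclidean polyhedra, \emph{Vestnik Leningrad. Univ. Ser. Mat. Fiz. Him.} 9 (1954), 11--31.
\bibitem{yangzong} Q. Yang and C. Zong, Multiple translative tilings in Euclidean spaces, arXiv:1711.02514.
\end{thebibliography}

\end{document}
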